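\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\frk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\ft{{\mathfrak t}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
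\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Dirac series of $GL(n,\bR)$ via eigenvalue interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Wong reduced the classification of the Dirac series of $GL(n,\bR)$ to the special unipotent case, and gave a rule for a spin lowest $K$-type. We prove both statements by a short argument with compact groups. Frobenius reciprocity and two opposite norm inequalities count the spin lowest $K$-types, and Cauchy's interlacing theorem determines their highest weights. The exact count also accounts for the uniqueness and multiplicity one theorem of Ding and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Dirac cohomology, defined by Vogan, detects the unitary representations for which Parthasarathy's Dirac inequality is sharp. The irreducible unitary representations of a real reductive group with non-zero Dirac cohomology form its \emph{Dirac series}. To describe a member of this series one also wants its \emph{spin lowest $K$-types}, which are the $K$-types that produce the cohomology.
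\smallskip

For complex classical groups the Dirac series was determined in \cite{BP,BDW}, and its spin lowest $K$-types in \cite{DW1,DW3}. The group $GL(n,\bR)$ was treated by Dong and Wong \cite{DW}. Their main result, \cite[Theorem 4.1]{DW}, decides when a representation induced from Speh representations and a special unipotent representation belongs to the Dirac series, and it names a spin lowest $K$-type. Ding and Zhang \cite{DZ} later showed that this $K$-type is the only one and has multiplicity one.
\smallskip

The proof in \cite{DW} writes down a candidate $K$-type and verifies that it works. It rewrites the representation as a cohomologically induced module, applies a Blattner-type formula, and shows that the terms of positive degree vanish. It then relies on the Littlewood--Richardson tableaux and spin norm computations of \cite{DW1,DW3}.
\smallskip

The purpose of this paper is to prove the same theorem (Theorem \ref{thm-main} below) without any of these steps. We first count the spin lowest $K$-types without knowing what they are. We then show that a few linear inequalities, valid for all $K$-types of the induced module, force their highest weight. An identity between two polynomials matches the answer with the rule of \cite{DW}. Apart from textbook facts, we quote only the general theory of the Dirac operator and the $K$-spectrum of a single Speh representation.
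\smallskip

The counting step descends from the work of Barbasch and Pand\v zi\'c on complex groups \cite[Theorem 2.4 and Section 3]{BP}, which combines Frobenius reciprocity, a factorization of the spin module and a lemma of Kostant; see also \cite{BDW}. The device of opposing two Dirac inequalities is familiar from $(\fg,K)$-cohomology \cite{HP2}. The three lemmas of Section \ref{sec-restriction} are classical, and we include their proofs. To our knowledge, their use to determine spin lowest $K$-types is new.

\subsection{Dirac cohomology}
Let $G=GL(n,\bR)$ and $K=O(n)$, with complexified Cartan decomposition $\fg=\frk+\fp$ and with the trace form. Let $\fh=\ft+\fa$ be a fundamental Cartan subalgebra, and let $\rho_c$ be the half sum of the positive roots of $\frk$. We write $V_\lambda$ for the irreducible $\frk$-module with \emph{highest weight $\lambda-\rho_c$}. For a $(\fg,K)$-module $X$, the Dirac operator $D$ acts on $X\otimes\mathrm{Spin}$, where $\mathrm{Spin}$ is a spin module for $\fp$, and $H_D(X)=\ker D/(\ker D\cap\im D)$.

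\begin{theorem}[Parthasarathy \cite{P1,P2}, Huang--Pand\v zi\'c \cite{HP1}]\label{thm-HP}
Let $X$ be a unitary $(\fg,K)$-module of finite length with real infinitesimal character $\Lambda$. Every constituent $V_\lambda$ of $X\otimes\mathrm{Spin}$ has $\|\lambda\|\ge\|\Lambda\|$, and $H_D(X)$ is the sum of the constituents for which equality holds. For these, $\lambda$ (extended by zero on $\fa$) is $W(\fg,\fh)$-conjugate to $\Lambda$.
\end{theorem}

Only the action of $\fg$ enters this statement, so it follows from the usual one for the identity component of $G$.

\subsection{Structure theory of $GL(n,\bR)$}
Write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. For $x\in\bR^m$, let $\{x\}$ be the list of the $|x_i|$ in decreasing order, and let $x'$ be $x$ with its last coordinate negated. Let $\wt x\in\bR^n$ be the list of the numbers $\pm x_i$, together with a zero if $n$ is odd, in decreasing order.

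All infinitesimal characters below have the form $\frac12\wt\Lambda\in\fh^*$ with $\Lambda_1\ge\dots\ge\Lambda_m\ge0$. They vanish on $\fa$, and we denote them by their restriction $\Lambda$ to $\ft$. We use the Euclidean norm on $\ft^*$.

\subsubsection{$K$-types}
We write $E_\tau$ for a $K$-type with highest weight $\tau_1\ge\dots\ge\tau_m\ge0$. This determines it up to a twist by $\det$. It stays irreducible on $SO(n)$ unless $n$ is even and $\tau_m>0$. In that case it splits into two pieces with highest weights $\tau$ and $\tau'$.

\subsubsection{PRV component}
In coordinates, $\rho_c=(\frac n2-i)_{1\le i\le m}$. Put $\sigma=(\frac n2+1-i)_{1\le i\le m}$. The module $\mathrm{Spin}$ is a multiple of the $\frk$-module $S_n$ with character
$$\prod_{\alpha\in\Delta^+(\fp,\ft)}(e^{\alpha/2}+e^{-\alpha/2}).$$
For odd $n$, $S_n$ is irreducible with highest weight $\sigma$. For even $n$ it has two constituents, with highest weights $\sigma$ and $\sigma'$ \cite[Lemma 9.3.2]{W}.

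We recall the following from \cite{PRV}. Consider the tensor product of two irreducible $\frk$-modules, the first with highest weight $\mu$ and the second with lowest weight $-\nu$. The constituent with extremal weight $\mu-\nu$ occurs once, and among the constituents $V_\lambda$ it has strictly the smallest $\|\lambda\|$. It is called the PRV component. Put
$$\lambda(\tau)=\{\tau-\sigma\}+\rho_c .$$

\begin{lemma}\label{lem-prv}
The constituents $V_\lambda$ of $E_\tau\otimes S_n$ satisfy $\|\lambda\|\ge\|\lambda(\tau)\|$. Counted with multiplicity, exactly $2-\epsilon$ of them give equality, and these have $\{\lambda\}=\lambda(\tau)$.
\end{lemma}
\begin{proof}
For odd $n$ there is one PRV component, with extremal weight $\tau-\sigma$. For even $n$ and $\tau_m=0$ there are two, given by $\tau-\sigma$ and $\tau-\sigma'=(\tau-\sigma)'$. For even $n$ and $\tau_m>0$ there are four, given by $\tau-\sigma$, $\tau'-\sigma'$, $\tau-\sigma'$ and $\tau'-\sigma$. The last two have larger norm, since $\tau_m+1>|\tau_m-1|$.
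\end{proof}

The \emph{spin lowest $K$-types} of a module are those minimizing $\|\lambda(\tau)\|$. Theorem \ref{thm-HP} now takes the following well-known form.

\begin{corollary}\label{cor-HP}
Let $X$ be as in Theorem \ref{thm-HP}. Every $K$-type $E_\tau$ of $X$ has $\|\lambda(\tau)\|\ge\|\Lambda\|$, and equality forces $\lambda(\tau)=\Lambda$. Equality is attained if and only if $H_D(X)\ne0$.
\end{corollary}

\subsection{Unitary representations of $GL(n,\bR)$}
A \emph{chain} is a sequence of integers $\cC=[\cC^+,\cC^+-2,\dots,\cC^-]$. We write $|\cC|$ for its length and $\cC^0=(\cC^++\cC^-)/2$ for its centre.

An \emph{s-chain} is a chain $\cA$ with $\cA^-\ge0$. It is the infinitesimal character of a Speh representation $\pi_\cA$ of $GL(2d,\bR)$, where $d=|\cA|$. This representation is called $S_{d,\cA^-}$ in \cite{DW}. Its $K$-spectrum is classical (see \cite{Sp,KnV} or \cite[Section 1.3.3]{DW}):
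\begin{equation}\label{eq-speh}
\pi_\cA|_{O(2d)}=\bigoplus_{b_1\ge\dots\ge b_d\ge0}E_{(\cA^0+1+2b_1,\,\dots,\,\cA^0+1+2b_d)}.
\end{equation}

A special unipotent representation $\pi_u$ of $GL(r,\bR)$ is unitarily induced from a character of $GL(r_1,\bR)\times\dots\times GL(r_s,\bR)$ that is trivial or $\mathrm{sgn}(\det)$ on each factor. We take $r_1\ge\dots\ge r_s$. Its infinitesimal character $\Lambda_u$ is such that $\wt\Lambda_u$ is the union of the chains $[r_i-1,\dots,1-r_i]$.

We study the unitarily induced representations
\begin{equation}\label{eq-pi}
\pi=\Ind_{GL(2d_1)\times\dots\times GL(2d_t)\times GL(r)}^{G}(\pi_{\cA_1}\boxtimes\dots\boxtimes\pi_{\cA_t}\boxtimes\pi_u),\qquad d_i=|\cA_i|,
\end{equation}
whose infinitesimal character $\Lambda=\cA_1\cup\dots\cup\cA_t\cup\Lambda_u$ satisfies
\begin{equation}\label{eq-reg}
\Lambda_1>\dots>\Lambda_m\ge\epsilon .
\end{equation}
By Vogan's classification \cite{V} and Theorem \ref{thm-HP}, every member of the Dirac series is of this form; see \cite[Section 1]{DW}. We arrange that $\cA_1^0\ge\dots\ge\cA_t^0$, and put $k=d_1+\dots+d_t$. When $r=0$, we agree that $H_D(\pi_u)\ne0$ and that $\pi_u$ has a single $K$-type, with empty highest weight.

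\section{Restriction of $K$-types}\label{sec-restriction}

Let $L=SO(2d_1)\times\dots\times SO(2d_t)\times SO(r)$. It has the same rank as $SO(n)$, and we give it the inherited positive roots. Let $V^L_\mu$ be the irreducible $\fl$-module with highest weight $\mu-\rho_L$. Let $S'$ be the spin module of $\frk/\fl$, whose character is $\prod(e^{\alpha/2}+e^{-\alpha/2})$ over $\alpha\in\Delta^+(\frk)\setminus\Delta^+(\fl)$.

The off-diagonal blocks of the symmetric matrices and those of the skew-symmetric matrices form isomorphic $L$-modules. Comparing characters, we get
\begin{equation}\label{eq-factor}
S_n|_\fl\cong S_L\otimes S',\qquad S_L=S_{2d_1}\boxtimes\dots\boxtimes S_{2d_t}\boxtimes S_r .
\end{equation}
All these modules are self-dual. The first lemma is the compact counterpart of the Dirac inequality, and it points the other way.

\begin{lemma}[Kostant \cite{Ko}]\label{lem-kostant}
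Every constituent $V^L_\mu$ of $V_\lambda\otimes S'$ has $\|\mu\|\le\|\lambda\|$. Equality holds exactly for the $\fl$-dominant $\mu\in W(\frk,\ft)\lambda$, and each of these occurs once.
\end{lemma}
\begin{proof}
The character of $V_{2\rho_c}$ is $\prod_{\alpha\in\Delta^+(\frk)}(e^{\alpha/2}+e^{-\alpha/2})$. Hence the weights of $V_\lambda\otimes S'$, shifted by $\rho_L$ and counted with multiplicity, are among the weights of $V_\lambda\otimes V_{2\rho_c}$. The latter have norm at most $\|\lambda\|$. Equality holds only for the weights $w\lambda$, and these have multiplicity one.

Conversely, let $w\lambda$ be $\fl$-dominant. Then $w\Delta^+(\frk)\supset\Delta^+(\fl)$, so $w\lambda-\rho_L=w(\lambda-\rho_c)+(w\rho_c-\rho_L)$ is a weight of $V_\lambda\otimes S'$. It is a highest weight, because $\|w\lambda+\alpha\|>\|\lambda\|$ for $\alpha\in\Delta^+(\fl)$.
\end{proof}

The second lemma passes from branching to matrices. It is a case of a theorem of Heckman \cite{He} and Guillemin--Sternberg \cite{GS}, and the proof is the usual Kempf--Ness argument \cite{KN}.

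\begin{lemma}\label{lem-matrix}
Let $n=n_1+\dots+n_j$ and $H=SO(n_1)\times\dots\times SO(n_j)$. Suppose that $E_\tau$ and $E_{\alpha_1}\boxtimes\dots\boxtimes E_{\alpha_j}$ have a common $H$-constituent. Then there is a Hermitian matrix with spectrum $\wt\tau$ whose diagonal blocks have spectra $\wt\alpha_1,\dots,\wt\alpha_j$.
\end{lemma}
\begin{proof}
Let $\phi:E\to F$ be a non-zero $H$-map from an $SO(n)$-constituent of $E_\tau$ to the common constituent. Let $u$ range over the $SO(n)$-translates of the unit highest weight vectors of $E$, and let $w$ range over the $H$-translates of those of $F$. Choose $u,w$ maximizing $|\langle\phi u,w\rangle|$. The maximum is positive, since these vectors span $E$ and $F$.

Let $X\in\sqrt{-1}\,\mathrm{Lie}(H)$ and $x\in\bR$. By the Iwasawa decomposition, $e^{xX}u$ and $e^{-xX}w$ are multiples of vectors of the same kind as $u$ and $w$. Since $\langle\phi e^{xX}u,e^{-xX}w\rangle=\langle\phi u,w\rangle$, maximality gives $\|e^{xX}u\|\,\|e^{-xX}w\|\ge1$. Differentiating at $x=0$, we find $\langle Xu,u\rangle=\langle Xw,w\rangle$.

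Define $Y\in\sqrt{-1}\,\mathfrak{so}(n,\bR)$ by $\frac12\tr(YX)=\langle Xu,u\rangle$ for all $X\in\sqrt{-1}\,\mathfrak{so}(n,\bR)$. It has spectrum $\wt\tau$: this is clear for a highest weight vector, and the construction is equivariant. By the identity just proved, the block diagonal part of $Y$ is the matrix attached in the same way to $w$. Its blocks therefore have spectra $\wt\alpha_i$.
\end{proof}

We list eigenvalues in decreasing order, and write $Y_V$ for the compression of $Y$ to a subspace $V$. Cauchy's interlacing theorem says that if $Y$ has eigenvalues $\eta_i$ and $V$ has codimension $b$, then the $i$-th eigenvalue of $Y_V$ lies between $\eta_{i+b}$ and $\eta_i$.

\begin{lemma}\label{lem-interlace}
Let $Y$ be Hermitian with eigenvalues $\eta_i$, and let $V,W$ be orthogonal subspaces with $\dim V=a$. Let $\omega_j$ be the eigenvalues of $Y_W$. For every $J\subset\{1,\dots,\dim W\}$,
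$$\sum_{i\le a}\eta_i+\sum_{j\in J}\eta_{a+j}\ \ge\ \tr Y_V+\sum_{j\in J}\omega_j .$$
\end{lemma}
\begin{proof}
The eigenvalues $\mu_i$ of $Y_{V\oplus W}$ satisfy $\mu_i\le\eta_i$ and $\mu_{a+j}\le\omega_j$. So the left side is at least
$$\sum_{i\le a}\mu_i+\sum_{j\in J}\mu_{a+j}=\tr Y_V+\tr Y_W-\sum_{j\notin J}\mu_{a+j}\ge\tr Y_V+\sum_{j\in J}\omega_j .\qedhere$$
\end{proof}

\section{The Building Blocks}

\subsection{Special unipotent representations}
With $\pi$ as in \eqref{eq-pi} and \eqref{eq-reg}, put
$$p=r_1,\qquad \ell=r-p,\qquad c_0=\ell+\epsilon,\qquad e_0=\frac{p-c_0}2,\qquad \cU=[p-1,\dots,1-p].$$
If $r=0$, these four numbers are zero and $\cU$ is omitted.

\begin{lemma}\label{lem-unip}
The number $e_0$ is a non-negative integer, and
$$\Lambda_u=\{\epsilon,\epsilon+1,\dots,c_0-1\}\cup\{c_0+1,c_0+3,\dots,p-1\}.$$
The two sets have $\ell$ and $e_0$ elements. Every $K$-type $E_\beta$ of $\pi_u$ has $\wt\beta_j=0$ for $\ell<j\le p$. In particular $\beta=(\beta_1,\dots,\beta_\ell,0,\dots,0)$, ending with $e_0$ zeros.
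\end{lemma}
\begin{proof}
By \eqref{eq-reg}, a non-zero integer occurs at most once in $\wt\Lambda_u$, and $0$ occurs at most twice. So $(r_1,\dots,r_s)$ is $(p)$, or $(p,1)$ with $p$ odd, or $(p,q)$ or $(p,q,1)$ with $p>q$ of opposite parity. In each case $\Lambda_u$ is as stated.

By Frobenius reciprocity, $E_\beta$ has an $SO(p)$-fixed vector. Lemma \ref{lem-matrix} gives a Hermitian matrix with spectrum $\wt\beta$ and a zero diagonal block of size $p$. Interlacing gives $\wt\beta_{\ell+1}\le0\le\wt\beta_p$.
\end{proof}

It follows that the chains $\cA_1,\dots,\cA_t,\cU$ are pairwise disjoint, and that the entries of the $\cA_i$ are at least $c_0$. An integer $\ge c_0$ lies in $\Lambda$ exactly when it lies in one of these chains.

\subsection{Speh representations}
Let $d=|\cA|$. The highest weights in \eqref{eq-speh} have positive last coordinate. So $\pi_\cA|_{O(2d)}=\Ind_{SO(2d)}^{O(2d)}\pi_\cA^+$, where $\pi_\cA^+$ is the sum of the $SO(2d)$-types with those highest weights.

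\begin{lemma}\label{lem-speh}
The module $\pi^+_\cA\otimes S_{2d}$ contains $V_\cA$ once. Its other constituents $V_\lambda$ have $\|\lambda\|>\|\cA\|$.
\end{lemma}
\begin{proof}
The PRV components have extremal weights $\alpha-\sigma$ and $\alpha-\sigma'$, with $\alpha$ as in \eqref{eq-speh}. Coordinate by coordinate, these are at least $(\cA^-,\cA^-+1,\dots,\cA^0)$, which is non-negative. Equality occurs only for $\alpha-\sigma$ with all $b_j=0$. Reversing this vector and adding $\rho_c$ gives $\cA$.
\end{proof}

\section{Dirac Cohomology of General Unitary Modules}

We begin with the rule for the spin lowest $K$-type. Take the chains in the order $\cA_1,\dots,\cA_t,\cU$, so that their centres weakly decrease. Two chains are \emph{linked} if the intervals they span meet. Linked chains have opposite parity, since they are disjoint. If $\cC$ precedes $\cD$ and they are linked, put $N=(\cD^+-\cC^-+1)/2$ and
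$$\nu(\cC,\cD)=(N,N-1,N-2,\dots),\quad\text{with }\min\{N,|\cC|,|\cD|\}\text{ parts.}$$

\begin{definition}\label{def-rule}
Let $E_\beta$ be a $K$-type of $\pi_u$. Start from $\beta$ and the vectors $\cL_i=(\cA_i^0+1,\dots,\cA_i^0+1)$ of length $d_i$.
\begin{enumerate}
\item For each linked pair $\cA_i,\cA_j$ with $i<j$ and each part $v$ of $\nu(\cA_i,\cA_j)$, raise an unaltered coordinate of $\cL_i$ by $v$ and lower an unaltered coordinate of $\cL_j$ by $v$. Call the results $\cT_1,\dots,\cT_t$.
\item For each $\cA_i$ linked with $\cU$ and each part $v$ of $\nu(\cA_i,\cU)$, raise a still unaltered coordinate of $\cT_i$ by $v$, and replace one of the final $e_0$ zeros of $\beta$ by $v$. Call the results $\cS_1,\dots,\cS_t,\cS_u$.
\end{enumerate}
Let $\cS(\beta)$ be $(\cS_1;\dots;\cS_t;\cS_u)$, with its coordinates listed in decreasing order.
\end{definition}

Step (1) is Algorithm 2.2 of \cite{DW1}, and step (2) is the rule of \cite[Theorem 3.1]{DW3}. These are the two rules invoked in \cite[Theorem 4.1]{DW}. Because $\cU$ is taken symmetric about $0$, no exceptional linked pairs have to be listed.

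To see that enough unaltered coordinates are available, define the \emph{slots} of an s-chain $\cA$ to be $\cA^-+1,\cA^-+3,\dots,\cA^+-1$. The slots of $\cU$ are the $e_0$ integers $c_0,c_0+2,\dots,p-2$. A linked pair, with $\cC$ preceding $\cD$, is in one of three positions:
\begin{center}
(a) $\cD$ lies inside $\cC$;\qquad (b) $\cC^+>\cD^+>\cC^->\cD^-$;\qquad (c) $\cC$ lies inside $\cD$.
\end{center}
The parts of $\nu(\cC,\cD)$ are then
\begin{equation}\label{eq-parts}
\begin{aligned}
v&=(y-\cC^-+1)/2,&& y\in\cD\text{ a slot of }\cC,&&\text{in positions (a) and (b)},\\
v&=(\cD^+-x+1)/2,&& x\in\cC\text{ a slot of }\cD,&&\text{in positions (b) and (c)}.
\end{aligned}
\end{equation}
A chain lying inside another is an s-chain, is linked with no third chain, and has each coordinate altered once. Any other chain has one coordinate altered for each of its slots that is occupied by another chain. So the rule makes sense.

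\begin{theorem}\label{thm-main}
Let $\pi$ be as in \eqref{eq-pi}, and assume \eqref{eq-reg}. Then $H_D(\pi)\ne0$ if and only if $H_D(\pi_u)\ne0$. In that case the spin lowest $K$-types of $\pi_u$ and of $\pi$, counted with multiplicity, are in bijection, and the one corresponding to $E_\beta$ has highest weight $\cS(\beta)$.
\end{theorem}

The case $r=0$ says that $(\cT_1;\dots;\cT_t)$ gives the spin lowest $K$-type of the module induced from the Speh factors alone. So Theorem \ref{thm-main} contains all of \cite[Theorem 4.1]{DW}.

\begin{example}\label{ex}
As in \cite[Example 4.2]{DW}, take $n=22$, $\cA_1=[11,9]$, $\cA_2=[10,8,6,4]$ and $(r_1,r_2,r_3)=(6,3,1)$, with $\beta=(5,4,3,2,0)$. Here $\ell=4$, $e_0=1$ and $\nu(\cA_1,\cA_2)=\nu(\cA_2,\cU)=(1)$. The rule turns $(11,11;8,8,8,8;5,4,3,2,0)$ into
$$\cS(\beta)=(12,11;9,8,8,7;5,4,3,2,1).$$
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
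As a $K$-module, $\pi$ is the direct sum of the modules
$$X(\beta)=\Ind_{O(2d_1)\times\dots\times O(2d_t)\times O(r)}^{K}(\pi_{\cA_1}\boxtimes\dots\boxtimes\pi_{\cA_t}\boxtimes E_\beta),$$
where $E_\beta$ runs over the $K$-types of $\pi_u$ with multiplicity. We claim that $X(\beta)$ contains exactly one $K$-type with $\lambda(\tau)=\Lambda$, with multiplicity one, if $\lambda(\beta)=\Lambda_u$, and none otherwise.

Put $Z=\pi_{\cA_1}^+\boxtimes\dots\boxtimes\pi_{\cA_t}^+\boxtimes E_\beta$. If $r>0$, the restriction of $X(\beta)$ to $SO(n)$ is $\Ind_L^{SO(n)}Z$. If $r=0$, it is the sum of this module and its conjugate under $O(n)$.

By Lemmas \ref{lem-prv} and \ref{lem-speh} and Corollary \ref{cor-HP} for $\pi_u$, every constituent $V^L_\mu$ of $Z\otimes S_L$ has
$$\|\mu\|^2\ge\|\cA_1\|^2+\dots+\|\cA_t\|^2+\|\Lambda_u\|^2=\|\Lambda\|^2 .$$
Let $M$ be the number of constituents giving equality. The same results show that $M=0$ unless $\lambda(\beta)=\Lambda_u$, in which case $M=2-\epsilon$ for $r>0$ and $M=1$ for $r=0$. Each of these constituents has $\{\mu\}=\Lambda$. By \eqref{eq-reg}, such a $\mu$ is regular and integral for $\frk$, so it is $W(\frk,\ft)$-conjugate to the parameter of exactly one $V_\lambda$.

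Now let $\|\lambda\|=\|\Lambda\|$. Frobenius reciprocity and \eqref{eq-factor} give
$$\Hom_\frk\bigl(V_\lambda,\ (\Ind_L^{SO(n)}Z)\otimes S_n\bigr)\cong\Hom_\fl(V_\lambda\otimes S',\ Z\otimes S_L).$$
The constituents of $V_\lambda\otimes S'$ have $\|\mu\|\le\|\Lambda\|$, and those of $Z\otimes S_L$ have $\|\mu\|\ge\|\Lambda\|$. By Lemma \ref{lem-kostant}, the dimension of the right side is therefore the number of constituents $V^L_\mu$ of $Z\otimes S_L$ with $\mu\in W(\frk,\ft)\lambda$. Summing over $\lambda$ gives $M$.

Thus, whether or not $r=0$, the number of constituents $V_\lambda$ of $X(\beta)\otimes S_n$ with $\|\lambda\|=\|\Lambda\|$ is $2-\epsilon$ if $\lambda(\beta)=\Lambda_u$, and zero otherwise. By Lemma \ref{lem-prv} and Corollary \ref{cor-HP} for $\pi$, a $K$-type with $\lambda(\tau)=\Lambda$ contributes $2-\epsilon$ such constituents, and any other contributes none. This proves the claim.

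By Corollary \ref{cor-HP}, the claim gives the equivalence and the bijection. It remains to show that the $K$-type found in $X(\beta)$ has highest weight $\cS(\beta)$. This is done in Propositions \ref{prop-formula} and \ref{prop-rule}.
\end{proof}

\section{The Spin Lowest $K$-type}

Fix a $K$-type $E_\tau$ of $X(\beta)$ with $\lambda(\tau)=\Lambda$. Below, $(a,b]$ denotes the set of integers $i$ with $a<i\le b$. Note that $k+p-e_0=k+c_0+e_0=n-m$. Put
$$\Omega=(0,k]\cup(k+p-e_0,\,k+p],\qquad
y_i=\begin{cases}\wt\tau_i-1,& i\le k,\\ \wt\tau_i,& i\in\Omega,\ i>k.\end{cases}$$
The numbers $y_i$ record $\tau_1,\dots,\tau_k$ and, with the opposite sign, $\tau_{k+\ell+1},\dots,\tau_m$.

A \emph{gap} is an integer $c\ge c_0$ not in $\Lambda$. A chain $\cC$ \emph{crosses} $c$ if $\cC^-<c<\cC^+$. It then contains $c+1$, so at most one of our chains crosses a given gap. For a gap $c$, let $a$ be the total length of the s-chains lying entirely above $c$. If $\cC$ crosses $c$, let $d=|\cC|$ and let $e$ be the number of entries of $\cC$ above $c$. If no chain does, let $d=e=0$. Define
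\begin{equation}\label{eq-Ic}
I_c=(0,a]\cup(a+d-e,\,a+d].
\end{equation}
Its size $a+e$ is the number of entries of $\Lambda$ above $c$.

We have $I_c\subset\Omega$. This is clear unless $\cU$ crosses $c$. In that case $c=p-2e$, and the $k-a$ entries of s-chains below $c$ are among $c_0,c_0+2,\dots,c-2$. Hence $k-a\le e_0-e$, which gives the inclusion. The set $\Omega$ itself has the form \eqref{eq-Ic}, with $a=k$, $\cC=\cU$ and $e=e_0$. Its size is the number of entries of $\Lambda$ that are at least $c_0$.

\begin{proposition}\label{prop-formula}
We have $\tau_{k+j}=\beta_j$ for $1\le j\le\ell$, and
$$y_i=n-m-i+\#\{\text{gaps }c: i\in I_c\}\qquad(i\in\Omega).$$
\end{proposition}
\begin{proof}
By Frobenius reciprocity, \eqref{eq-speh} and Lemma \ref{lem-matrix}, there is a Hermitian matrix $Y$ with spectrum $\wt\tau$ and with the following diagonal blocks. The last block, on $\bC^r$, has spectrum $\wt\beta$. The $i$-th block has $d_i$ eigenvalues that are at least $\cA_i^0+1$. Let $V_i$ be the span of the corresponding eigenvectors.

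Let $I$ be $\Omega$ or one of the $I_c$, with its data $a,\cC,d,e$. Let $B$ index the s-chains counted by $a$. Apply Lemma \ref{lem-interlace} with $V=\bigoplus_{i\in B}V_i$ and $J=(d-e,d]$. Take $W=V_j$ if $\cC=\cA_j$, and $W=\bC^r$ if $\cC=\cU$; if there is no chain $\cC$, take $W=0$. When $\cC=\cU$, the eigenvalues of $Y_W$ indexed by $J$ vanish by Lemma \ref{lem-unip}. In all cases we obtain
\begin{equation}\label{eq-key}
\sum_{i\in I}y_i\ \ge\ \sum_{i\in B}d_i\cA_i^0+e\,\cC^0\ =\ \Lambda_1+\dots+\Lambda_{a+e}-e(d-e).
\end{equation}
The equality holds because the $e$ largest entries of $\cC$ add up to $e\,\cC^0+e(d-e)$.

Put $\gamma=\Lambda-\rho_c$ and $\xi_i=y_i+i-\frac n2$. The sum of the elements of $I$ exceeds $1+\dots+(a+e)$ by $e(d-e)$. So \eqref{eq-key} says that
\begin{equation}\label{eq-key2}
\sum_{i\in I}\xi_i\ \ge\ \gamma_1+\dots+\gamma_{|I|}.
\end{equation}
On the other hand, $\xi_i=(\tau-\sigma)_i$ for $i\le k$, and $\xi_{n+1-j}=-(\tau-\sigma)_j$ for $k+\ell<j\le m$. Since $\{\tau-\sigma\}=\gamma$, the left side of \eqref{eq-key2} is a signed sum of $|I|$ coordinates of $\gamma$, taken from different positions. Therefore \emph{equality holds in \eqref{eq-key} and \eqref{eq-key2}, and $(\xi_i)_{i\in I}$ is a rearrangement of $\gamma_1,\dots,\gamma_{|I|}$.}

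Let $g(x)$ be the number of gaps less than $x$. Counting the integers from $\epsilon$ to $\Lambda_j-1$ gives $\gamma_j=\frac\epsilon2+g(\Lambda_j)$. So for a gap $c$, the coordinates of $\gamma$ exceeding $\frac\epsilon2+g(c)$ are exactly the first $|I_c|$. The statement in italics, for $\Omega$ and for $I_c$, now shows that
\begin{equation}\label{eq-level}
I_c=\{i\in\Omega:\ \xi_i>\tfrac\epsilon2+g(c)\}.
\end{equation}
Hence $\xi_i=\frac\epsilon2+\#\{c:i\in I_c\}$, which is the formula for $y_i$.

Finally, let $j\in(0,r]$ lie outside $(p-e_0,p]$. Apply Lemma \ref{lem-interlace} as we did for $\Omega$, but with $j$ added to $J$. Since \eqref{eq-key} is an equality for $\Omega$, we get $\wt\tau_{k+j}\ge\wt\beta_j$. For $j\le\ell$ this applies to both $j$ and $r+1-j$, giving $\tau_{k+j}\ge\beta_j$ and $-\tau_{k+j}\ge-\beta_j$.
\end{proof}

In Example \ref{ex}, $\Omega=(0,6]\cup\{12\}$, and the only non-empty $I_c$ is $I_7=\{1,2,5,6\}$. So $(y_i)=(11,10,8,7,7,6;-1)$, in agreement with the weight found there. We now check this agreement in general.

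\begin{proposition}\label{prop-rule}
We have $\tau=\cS(\beta)$.
\end{proposition}
\begin{proof}
Subtract $1$ from each coordinate of $\cS_1,\dots,\cS_t$, and negate the last $e_0$ coordinates of $\cS_u$. Let $R$ be the sum of $z^x$ over the $k+e_0$ resulting numbers $x$. By Definition \ref{def-rule},
$$R=\sum_id_iz^{\cA_i^0}+e_0+\sum_{\text{linked pairs}}R(\cC,\cD),\qquad
R(\cC,\cD)=\sum_{v\in\nu(\cC,\cD)}\bigl(z^{\cC^0+v}+z^{\cD^0-v}-z^{\cC^0}-z^{\cD^0}\bigr).$$
The first $k$ of these numbers are non-negative, because $\cD^0-v\ge(\cC^-+\cD^--1)/2\ge0$ for two s-chains. The last $e_0$ are non-positive. The $y_i$ have the same signs. Since $\tau_{k+j}=\beta_j$ for $j\le\ell$, it suffices to prove that $R=\sum_{i\in\Omega}z^{y_i}$.

We work with formal Laurent series. Write $\langle x,x'\rangle=\sum_{x\le j\le x'}z^j$, and for a slot $y$ of $\cC$ put
$$f_\cC(y)=z^{(\cC^++y+1)/2}+z^{(\cC^-+y-1)/2}-z^{\cC^0}.$$
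For a gap $c$, put $f(c)=f_\cC(c)$ if $\cC$ crosses $c$, and $f(c)=z^c$ if no chain does. We show that both sides equal
\begin{equation}\label{eq-common}
\langle-e_0,-1\rangle+\langle p-e_0,\infty\rangle-\sum_{\text{gaps }c}f(c).
\end{equation}

\emph{The sum over $\Omega$.} By \eqref{eq-level}, the gaps with $i\in I_c$ form an initial segment of the set of gaps. So Proposition \ref{prop-formula} telescopes to
$$z^{y_i}=z^{n-m-i}+(z-1)\sum_{c:\ i\in I_c}z^{n-m+g(c)-i}.$$
Counting the integers from $c_0$ to $c-1$ gives $g(c)=c-c_0-(k+e_0)+(a+e)$, that is, $n-m+g(c)=c+a+e$. Summing two geometric progressions, we find
$$(z-1)\sum_{i\in I_c}z^{c+a+e-i}=z^{c+a+e}-z^{c+e}+z^{c+2e-d}-z^{c+e-d}=z^{n-m+g(c)}-f(c).$$
For a crossed gap the last step uses $\cC^+=c+2e-1$. The terms $z^{n-m+g(c)}$ add up to $\langle n-m,\infty\rangle$. The terms $z^{n-m-i}$ add up to $\langle-e_0,-1\rangle+\langle p-e_0,n-m-1\rangle$. This gives \eqref{eq-common}.

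\emph{The sum $R$.} Summing $f_\cC$ over all slots of one chain gives
\begin{equation}\label{eq-one}
d_iz^{\cA_i^0}=\langle\cA_i^-,\cA_i^+\rangle-\sum_yf_{\cA_i}(y),\qquad
e_0=\langle-e_0,-1\rangle+\langle p-e_0,p-1\rangle-\sum_yf_\cU(y).
\end{equation}
For a linked pair, let $O(\cC,\cD)$ be the sum of $z^j$ over the integers $j$ common to the two spanned intervals. We claim that
\begin{equation}\label{eq-two}
R(\cC,\cD)=\sum_{y\in\cD\text{ a slot of }\cC}f_\cC(y)+\sum_{x\in\cC\text{ a slot of }\cD}f_\cD(x)-O(\cC,\cD).
\end{equation}
We use the description \eqref{eq-parts} of the parts $v$.

In position (a), $\cC^0+v=(\cC^++y+1)/2$ and $\cD^0-v=(\cC^-+y^*-1)/2$, where $y^*=2\cD^0-y$ also runs over $\cD$. So $R(\cC,\cD)=\sum_{y\in\cD}f_\cC(y)-|\cD|z^{\cD^0}$. Every slot of $\cD$ lies in $\cC$, so \eqref{eq-two} follows from \eqref{eq-one} for $\cD$.

In position (c), $\cD^0-v=(\cD^-+x-1)/2$ and $\cC^0+v=(\cD^++x^*+1)/2$, where $x^*=2\cC^0-x$. The same argument applies with the two chains exchanged.

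In position (b), $v$ runs from $1$ to $N$, and
$$f_\cC(y)=z^{\cC^0+v}-z^{\cC^0}+z^{\cC^-+v-1},\qquad f_\cD(x)=z^{\cD^0-v}-z^{\cD^0}+z^{\cD^+-v+1}.$$
The final terms add up to $\langle\cC^-,\cD^+\rangle=O(\cC,\cD)$. This proves \eqref{eq-two}.

Substitute \eqref{eq-one} and \eqref{eq-two} into $R$. The slots occupied by other chains cancel, and the remaining slots are the crossed gaps. Thus
$$R=\langle-e_0,-1\rangle+\langle p-e_0,p-1\rangle+\sum_i\langle\cA_i^-,\cA_i^+\rangle-\sum_{\text{linked pairs}}O(\cC,\cD)-\sum_{\text{crossed }c}f(c).$$
By parity, an integer $j\ge c_0$ lies in the spans of at most two chains. It lies in none exactly when it is an uncrossed gap. Hence
$$\langle c_0,p-1\rangle+\sum_i\langle\cA_i^-,\cA_i^+\rangle-\sum_{\text{linked pairs}}O(\cC,\cD)=\langle c_0,\infty\rangle-\sum_{\text{uncrossed }c}z^c ,$$
and $R$ equals \eqref{eq-common}. This completes the proof of the proposition, and of Theorem \ref{thm-main}.
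\end{proof}

\begin{remark}
The proof did not use the list of those $\pi_u$ that have non-zero Dirac cohomology. That list is found by a direct branching computation in \cite[Section 2]{DW}, where each such $\pi_u$ is seen to have a single spin lowest $K$-type, of multiplicity one. The bijection in Theorem \ref{thm-main} carries this property over to the whole Dirac series of $GL(n,\bR)$. This recovers the theorem of Ding and Zhang \cite{DZ} for this group.
\end{remark}

\end{document}
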